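# Long-range magnetic fields in the plane: threshold expansions and time decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovařík found the low-energy resolvent expansion and the long-time asymptotics of planar magnetic Schrödinger operators whose field decays faster than $|x|^{-4}$. We find them for fields that are $o(|x|^{-2})$, with no rate of decay, for the optimal weight exponent, and allowing zero resonances. The leading term is a constant times the reproducing kernel of a space of zero-energy solutions on the disc of radius $\sqrt t$. Kovařík's decay law holds for fields that are $O(|x|^{-2-\varepsilon})$, but it fails for some integrable fields. For infinite flux we prove superpolynomial local decay when $B\sim b|x|^{-2}$. For radial fields $B\sim b|x|^{-\gamma}$ with $1<\gamma<2$, the decay is at best logarithmic.

## 1. Introduction

Let $H=(-i\nabla-A)^2+V$ in $L^2(\mathbb R^2)$, with $\operatorname{curl}A=B$. Put $G(z)=(H-z)^{-1}$ and $P_c=1_{(0,\infty)}(H)$. Let $D_R=\{|x|<R\}$, with indicator function $1_R$ and $L^2$ norm $\|\cdot\|_{D_R}$. We write
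$$\|u\|_s=\|\langle x\rangle^{-s}u\|,\qquad L^2_s=\{u:\|u\|_s<\infty\},\qquad \|T\|_{(s)}=\|\langle x\rangle^{-s}T\langle x\rangle^{-s}\|.$$
Inner products are linear in the second argument. Set
$$\alpha(r)=\frac1{2\pi}\int_{D_r}B,\qquad \alpha=\lim_{r\to\infty}\alpha(r),\qquad \mu=\operatorname{dist}(\alpha,\mathbb Z),$$
when the limit exists. We call zero *regular* if, for some $s$, $G(\lambda)$ exists and $\|G(\lambda)\|_{(s)}$ stays bounded as $\lambda\uparrow0$. The definition in [K1] implies this one.

### 1.1 Known results

Kovařík [K1] assumes that $|\nabla^jB|\le C_j\langle x\rangle^{-\gamma-j}$ with $\gamma>4$, that $V$ is bounded and decays faster than $|x|^{-3}$, and that zero is regular. He proves that, as $\lambda\to0$ and $t\to\infty$,
$$G(\lambda+i0)=F_0+\lambda^{\mu}(F_1+o(1)),\qquad e^{-itH}P_c=\frac{F_2+o(1)}{t^{1+\mu}}\qquad(\alpha\notin\mathbb Z),\tag{1.1}$$
$$G(\lambda+i0)=F_0+\frac{F_1+o(1)}{\log\lambda},\qquad e^{-itH}P_c=\frac{F_2+o(1)}{t\log^2t}\qquad(\alpha\in\mathbb Z).\tag{1.2}$$
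The norm is $\|\cdot\|_{(s)}$, with $s>3/2$ for the resolvent and $s>5/2$ for the group. His further assumption that $H$ has no positive eigenvalues was removed in [AHK].

Sharper expansions are known in special settings:

- compactly supported fields [T];
- Aharonov–Bohm fields with one or several poles [GK, CDY];
- the Pauli operator, including its zero modes, with $s>3$ and still faster decay of $B$ [K2].

Without magnetic field, Wang [W] treats conical manifolds, and Bouclet and Burq [BB] prove sharp upper bounds for long-range metrics.

Two questions are raised in [K1, §3.4]. Do (1.1) and (1.2) persist for slower decay as long as the flux is finite? What happens when the flux is infinite? To my knowledge neither has been answered.

### 1.2 Finite flux

Our standing hypothesis, except in Theorem 4, is the following.

**(H)** $B$ and $V=V_0+W$ are real, $W$ is measurable, and for all $j\ge0$ and some $\beta>2$,
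$$|\nabla^jB|+|\nabla^jV_0|\le C_j\langle x\rangle^{-2-j},\qquad |x|^2V_0(x)\to0,\qquad |W|\le C\langle x\rangle^{-\beta}.$$

We consider two regimes.

**(F)** $|x|^2B(x)\to0$, and $\alpha(r)$ has a finite limit.

**(C)** $|x|^2B(x)\to b\ne0$.

Every integrable $B$ satisfying (H) satisfies (F), since $r^2B$ is then Lipschitz and integrable in the variables $(\log r,\theta)$.

Let $\mathcal N_s=\{\psi\in L^2_s:H\psi=0\}$. In case (F) define
$$\nu=\inf\{s:\mathcal N_s\neq0\}-1 .$$
Thus the smallest zero-energy solutions grow roughly like $|x|^\nu$. Our threshold assumption is:

**(Z)** $\nu>-1$, and $H$ has finitely many negative eigenvalues.

Let $\mathcal N=\bigcap_{s>1+\nu}\mathcal N_s$. Given a basis $(\psi_j)$ of $\mathcal N$ that is orthonormal in $L^2(D_R)$, put
$$S_R=\sum_j|\psi_j\rangle\langle\psi_j|,\qquad \kappa(R)=\max_{0\ne\psi\in\mathcal N}\frac{\|\psi\|_{D_1}^2}{\|\psi\|^2_{D_R}}.$$
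Then $\|S_R\|_{(s)}\asymp\kappa(R)$ for $s>1+\nu$.

**Theorem 1.** *Assume (H) and (F).*

*(a) If zero is regular, or if $V\ge0$, then (Z) holds and $\nu=\mu$. If $\alpha\notin\mathbb Z$, then (Z) holds if and only if zero is not an eigenvalue.*

*For the remaining parts assume (Z).*

*(b) We have $\nu\in\{\mu,-\mu,\mu-1\}$. The dimension of $\mathcal N$ is one, or possibly two if $\mu=1/2$. For every $\rho>0$, $\kappa(\rho R)/\kappa(R)\to\rho^{-2-2\nu}$ as $R\to\infty$.*

*(c) If $\beta>2+\nu$ and $s>1+\nu$, then in $\|\cdot\|_{(s)}$, as $t\to\infty$,*
$$e^{-itH}P_c=\frac{(4i)^{-1-\nu}}{\Gamma(2+\nu)}\,S_{\sqrt t}+o\big(\kappa(\sqrt t)\big).$$

*(d) If in addition $s>1$, then $G(z)$ extends continuously in $\|\cdot\|_{(s)}$ to small $z\neq0$ with $\operatorname{Im}z\ge0$. Let $z\to0$ and put $R_z=|z|^{-1/2}$. If $\nu\ne0$, then with $\arg(-z)\in[-\pi,0]$,*
$$G(z)=F_0+\frac{\Gamma(-\nu)}{4^{1+\nu}\Gamma(2+\nu)}(-z)^\nu R_z^{2+2\nu}S_{R_z}+o\big(R_z^2\kappa(R_z)\big).$$
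*If $\nu=0$, write $\mathcal N=\mathbb C\psi$ and $\ell(R)=R/(2\|\psi\|_{D_R}^2)$. According as $\int_1^\infty\ell$ is finite or infinite,*
$$G(z)=F_0-\Big(\int_{R_z}^\infty\ell\Big)\big(|\psi\rangle\langle\psi|+o(1)\big)\quad\text{or}\quad G(z)=\Big(\int_1^{R_z}\ell\Big)\big(|\psi\rangle\langle\psi|+o(1)\big).$$

The weight exponent in (c) cannot be lowered, since $\|S_R\|_{(s)}=\infty$ for $s<1+\nu$.

**Corollary 2.** *Assume (H) and (F), let zero be regular, and let $\beta>2+\mu$ and $s>1+\mu$.*

*(a) If $|B|+|V|\le C\langle x\rangle^{-2-\varepsilon}$ for some $\varepsilon>0$, then (1.1) and (1.2) hold in $\|\cdot\|_{(s)}$. The operators $F_1,F_2$ have rank exactly one, or exactly two if $\mu=1/2$.*

*(b) Let $0<\mu<1/2$, and suppose $|x|^2(|B|+|V|)\le\delta(|x|)$ with $\int_1^\infty\delta(r)\,dr/r<\infty$. Then, with $F_2$ of rank one,*
$$e^{-itH}P_c=\frac1t\exp\Big(-2\int_1^{\sqrt t}\operatorname{dist}(\alpha(r),\mathbb Z)\,\frac{dr}r\Big)\,(F_2+o(1)).$$
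*Hence the law $t^{-1-\mu}$ holds with a nonzero coefficient if and only if $\int_1^\infty(\alpha(r)-\alpha)\,dr/r$ converges.*

Part (a) contains the expansions of [K1]: take $V_0=0$ and $\beta=3$. It lowers the required decay exponent of $B$ from $4$ to $2$. For $V$ the exponent drops from $3$ to $2+\mu$, or to $2$ for symbols. The weight exponent for the group drops from $5/2$ to $1+\mu$.

**Example.** Let $V=0$, and let $B$ be smooth and radial with $B=-c/(r\log r)^2$ for large $r$, where $c\ne0$. Then $B\in L^1$ and zero is regular. Nevertheless, for $s>1+\mu$,
$$\|e^{-itH}\|_{(s)}\asymp\begin{cases}t^{-1-\alpha}(\log t)^{-2c},&0<\alpha<1/2,\\ t^{-1}(\log t)^{-1-\sqrt{1+4c^2}},&\alpha\in\mathbb Z.\end{cases}\tag{1.3}$$
So the total flux does not determine the decay rate. For $c<0$ even the upper bound in (1.1) fails.

### 1.3 Infinite flux

**Theorem 3.** *Assume (H) and (C), and that zero is not an eigenvalue, which is automatic if $V\ge0$. For $0<s<\beta-1$,*
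$$\|e^{-itH}P_c\|_{(s)}\le Ct^{-s}\log t,\qquad t\ge2 .$$
*If $N\ge0$ is an integer and $N+1<s<\beta-1$, then $G(z)=\sum_{j=0}^Nz^jF_j+o(|z|^N)$ in $\|\cdot\|_{(s)}$ as $z\to0$ with $\operatorname{Im}z\ge0$.*

**Theorem 4.** *Let $V=0$, and let $B$ be smooth and radial with $r^\gamma B\to b\ne0$, where $1<\gamma<2$. Then $H$ has no eigenvalues, but for every $s>0$ and all large $t$,*
$$\|e^{-itH}\|_{(s)}\ge c(\log t)^{-2s/(2-\gamma)} .$$
*Moreover there are positive $\lambda_m\to0$ such that, for every $s$ and all large $m$,*
$$\liminf_{\varepsilon\downarrow0}\|G(\lambda_m+i\varepsilon)\|_{(s)}\ge\exp\big(c\lambda_m^{-(2-\gamma)/\gamma}\big).$$
*In particular $G(\lambda+i0)$ has no expansion in powers and logarithms of $\lambda$.*

Theorem 1 gives leading terms only. It does not cover zero eigenvalues or, for integer flux, the case $\nu=-1$ or infinitely many negative eigenvalues.

### 1.4 Method and tools

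We use no reference resolvent. Instead we decompose in energy and rescale, following Bouclet and Burq [BB], from whom we also take the idea of a conjugate operator cut off near the origin. Section 2 uses weighted Fredholm theory in the style of [LM]. Section 3 proves a minimal velocity estimate in the spirit of [HSS]. The Aharonov–Bohm scaling limit was used for the heat equation in [Kr]. The link between regularly varying solutions and spectral measures goes back, in one dimension, to the theory of strings [Ka]. The trapping behind Theorem 4 is related to [MS, EK].

Besides textbook tools we use the following special case of [AHK, Theorem 1.3]: *if $B$ and $V$ are bounded and $o(|x|^{-1})$, then $H$ has no positive eigenvalues.*

## 2. Estimates at zero energy

All statements are gauge covariant, so we fix a gauge. Put $y=\log r$, let $\bar B(r)$ be the angular mean of $B$, and set
$$a(r,\theta)=-r^2\int_0^\theta\big(B(r,\theta')-\bar B(r)\big)\,d\theta'.$$
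The form $\alpha(r)\,d\theta+a\,dr/r$ has curl $B$ and the correct circulations. It therefore differs from any smooth potential by an exact form on $\mathbb R^2\setminus0$. So we may choose a smooth $A$ equal to it for $r\ge1/2$. In that region
$$r^2H=-(\partial_y-ia)^2+(-i\partial_\theta-\alpha(r))^2+r^2V.\tag{2.1}$$
All $(y,\theta)$-derivatives of $a$ are bounded, and $a\to0$ in both regimes. By interpolation $\partial_ya\to0$. Also $|\nabla^jA|\le C_j\langle x\rangle^{-1/2-j}$, so $D(H)=H^2$.

Fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ on $D_{1/2}$ and supported in $D_{3/4}$. Put $\chi_R=\chi(\cdot/R)$, $\vartheta=1-\chi$ and $\nabla_A=\nabla-iA$. Since $|V|\le C\langle x\rangle^{-2}$, Caccioppoli's inequality for $\nabla_A$ gives
$$\|[H,\chi_R]u\|\le CR^{-2}\|u\|_{D_R\setminus D_{R/4}}+C\|Hu\|_{D_R\setminus D_{R/4}}.\tag{2.2}$$

**Lemma 2.1.** *In case (C), and in case (F) with $\alpha\notin\mathbb Z$, $H$ has finitely many negative eigenvalues.*

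*Proof.* There is $c>0$ such that, for all large $R$,
$$\|\nabla_Au\|^2\ge c\int_{|x|>R}|x|^{-2}|u|^2-C\|u\|_{D_R}^2 .$$
In case (F) this follows from the angular term in (2.1). In case (C) it follows from $\|\nabla_Au\|^2\ge\pm\int B|u|^2$. As $V=o(r^{-2})$, we get $\langle u,Hu\rangle\ge\frac12\|\nabla_Au\|^2-C\|u\|^2_{D_R}$ for some $R$. Rellich's theorem and the min-max principle finish the proof. ∎

In case (F) let $\Lambda=|-i\partial_\theta-\alpha|$, and let $H_\infty=r^{-2}(-\partial_y^2+\Lambda^2)$ as a differential expression on $\mathbb R^2\setminus0$. Call $s$ *admissible* if $|s-1|\notin\operatorname{spec}\Lambda$. Let $X_s$ be the space of $u$ with $\langle x\rangle^j\nabla^ju\in L^2_s$ for $j\le2$.

**Lemma 2.2.** *In case (F), for admissible $s$, the map $H:X_s\to L^2_{s-2}$ is Fredholm with kernel $\mathcal N_s$. For admissible $s>1$,*
$$\dim\mathcal N_s-\dim\mathcal N_{2-s}=\#\{m\in\mathbb Z:|m-\alpha|<s-1\}.\tag{2.3}$$

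*Proof.* The norm $\||x|^{-s}u\|$ equals the $L^2(dy\,d\theta)$ norm of $v=e^{(1-s)y}u$. Acting on $v$, the operator $r^2H_\infty$ is the Fourier multiplier
$$(m-\alpha)^2-(i\xi+s-1)^2.$$
For admissible $s$ its modulus is comparable to $1+\xi^2+m^2$. So it is an isomorphism from $H^2$ to $L^2$ of the cylinder.

By (2.1), $r^2(H-H_\infty)$ is of first order in $\partial_y,\partial_\theta$, with coefficients tending to zero. Absorbing it near infinity and using interior elliptic estimates, we get
$$\|u\|_{X_s}\le C\|Hu\|_{s-2}+C\|u\|_{D_R}$$
for some $R$. Thus the range is closed and the kernel is finite-dimensional. By rescaled elliptic estimates the kernel is $\mathcal N_s$. The annihilator of the range is $\mathcal N_{2-s}$, and $2-s$ is also admissible. So $H$ is Fredholm, and its index is the left side of (2.3).

Now replace $V$ by $0$, and $B$ by a radial field in $C_c^\infty(\mathbb R^2\setminus0)$ of flux $\alpha$. This changes $H:X_s\to L^2_{s-2}$ by a compact operator. In the mode $e^{im\theta}$ the new equation is $u''=(m-\alpha(e^y))^2u$. Its solution regular at the origin may be taken positive, convex and nondecreasing in $y$. It therefore grows like $r^{|m-\alpha|}$ if $m\ne\alpha$, and like $1$ or $\log r$ if $m=\alpha$. Counting these solutions gives (2.3). ∎

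In particular $\nu\le\mu$.

**Proof of Theorem 1(a).** Let $\psi\in\mathcal N_1$ and $u_R=\chi_R\psi$. Then $\langle u_R,Hu_R\rangle=\|\psi\nabla\chi_R\|^2\to0$, and $\|Hu_R\|\to0$ by (2.2).

If $V\ge0$, this forces $\nabla_A\psi=0$. So $|\psi|$ is constant, and $\psi=0$.

If zero is regular, $H$ has no spectrum in some interval $(-d,0)$. Hence its negative spectrum is finite and $|H|\le H+2H^2/d$. It follows that $|H|^{1/2}u_R\to0$. By regularity and monotone convergence, every compactly supported $f\in L^2$ lies in the range of $|H|^{1/2}$. Therefore $\langle f,\psi\rangle=\lim\langle f,u_R\rangle=0$.

In both cases $\mathcal N_1=0$, and (2.3) gives $\nu=\mu$.

Now let $\alpha\notin\mathbb Z$, so that $s=0$ is admissible. If $\mathcal N_0=0$, then $H:X_0\to L^2_{-2}$ is bounded below. The same holds for $\langle x\rangle^{-s}H\langle x\rangle^s$ with small $s>0$, so $\nu>-1$. Together with Lemma 2.1 this gives (Z). The converse is immediate. ∎

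In the rest of Sections 2–5 we assume (Z) in case (F), and $\mathcal N_0=0$ in case (C).

In case (F), let $\Pi_su$ be the element of $\mathcal N_s$ closest to $u$ in $L^2(D_1)$. It is well defined by unique continuation. In case (C), put $\Pi_s=0$.

**Lemma 2.3.** *Let $s>0$, admissible in case (F). For $R\ge2$ and $u\in H^2_{\rm loc}$,*
$$\|1_Ru-\Pi_su\|_s\le CR^{-s}\|u\|_{D_R}+C\|1_RHu\|_{s-2}.\tag{2.4}$$

*Proof.* It suffices to prove
$$\|u-\Pi_su\|_s\le C\|Hu\|_{s-2}\quad\text{for compactly supported }u\in H^2.\tag{2.5}$$
Indeed, we then apply (2.5) to $\chi_Ru$, and use (2.2) and $\Pi_s\chi_Ru=\Pi_su$. In case (F), (2.5) follows from Lemma 2.2.

In case (C), put $q(y)=m-\alpha(e^y)$. On a half-line $y\ge y_0$ independent of $m$, the derivative $q'$ has constant sign and $|q'|\ge|b|/2$. For $v$ compactly supported there,
$$\|v'\|^2+\|qv\|^2\ge\Big|\int q'|v|^2\Big|\ge\tfrac{|b|}2\|v\|^2.$$
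Let $\varphi(y)$ satisfy $|\varphi'|\le N$. Define $\varphi_m$ by $\varphi_m(y_0)=\varphi(y_0)$ and $\varphi_m'=\varphi'1_{|q|\ge2N}$. Then $|\varphi-\varphi_m|\le8N^2/|b|$. For $v=e^{\varphi_m}u$,
$$\operatorname{Re}\langle v,e^{\varphi_m}(-u''+q^2u)\rangle=\|v'\|^2+\|qv\|^2-\|\varphi_m'v\|^2\ge\tfrac34\big(\|v'\|^2+\|qv\|^2\big).$$
Hence $\|e^\varphi u\|+\|e^\varphi u'\|\le C_N\|e^\varphi(-u''+q^2u)\|$, uniformly in $m$. Sum over $m$ and absorb the terms of (2.1) containing $a$ or $V$. This gives
$$\|wu\|\le C_N\|w|x|^2Hu\|\tag{2.6}$$
for all radial weights with $|r\partial_r\log w|\le N$, and all $u\in H^2$ compactly supported outside a disc depending only on $N$.

By (2.6) and (2.2), $\|u\|_s\le C\|Hu\|_{s-2}+C\|u\|_{D_{R'}}$ for some large $R'$. If (2.5) failed, local compactness would therefore produce $0\ne\psi\in\mathcal N_s$. Apply (2.6) to $(1-\chi_{R'})\chi_R\psi$ with $w=\min(1,(M/r)^s)$. Let $R\to\infty$, using (2.2), and then let $M\to\infty$. We obtain $\psi\in L^2$, a contradiction. ∎

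There is $s_0\in(0,1)$ for which (2.4) holds with $\Pi_{s_0}=0$. Consequently low-energy states do not concentrate near the origin:
$$\|u\|_{D_{\varepsilon R}}\le C\varepsilon^{s_0}\big(\|u\|+R^2\|Hu\|\big),\qquad R\ge2,\quad R^{-1}\le\varepsilon\le1.\tag{2.7}$$

## 3. Propagation uniformly in the energy

**Proposition 3.1.** *There is an open interval $I$ with $1\in I\subset(\frac12,2)$ such that, for $\phi\in C_c^\infty(I)$, $0<s<\beta-1$ and $t>0$,*
$$\|\langle x/R\rangle^{-s}e^{-itH}\phi(R^2H)\langle x/R\rangle^{-s}\|\le C\langle t/R^2\rangle^{-s}\qquad(R\ge2),\tag{3.1}$$
$$\|e^{-itH}\phi(R^2H)\|_{(s)}\le C(R/t)^s\qquad(0<R\le2).\tag{3.2}$$

*Proof.* **Step 1: scaling.** Let $U_Ru=e^{-in_R\theta}Ru(R\,\cdot)$. Here $n_R=\lfloor\alpha(R)\rfloor$ in case (C) with $R\ge2$, and $n_R=0$ otherwise. Put $H_R=R^2U_RHU_R^{-1}$ and $M=\max(1,1/R)$. With $\tau=t/R^2$, both estimates follow from
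$$\|\langle x/M\rangle^{-s}e^{-i\tau H_R}\phi(H_R)\langle x/M\rangle^{-s}\|\le C(M/\tau)^s.\tag{3.3}$$
Only large $\tau$ need be considered.

The vector potential of $H_R$ satisfies $|\nabla^jA_R|\le C_j|x|^{-1/2-j}$ on $|x|\ge1/4$, uniformly in $R>0$. For $R<2$ this follows from $A_R=RA(R\,\cdot)$. For $R\ge2$ it follows from our gauge and the bound $|\alpha(Rr)-n_R|\le C(1+|\log r|)$.

For $L\ge1$ define the truncated operator
$$P=H_R-R^2W(Rx)1_{|x|>L}.$$
On $|x|>1/3$ it equals $-\Delta+P_1+w$. Here $P_1$ is of first order, with coefficients that are symbols of order $-1/2$, and $|w|\le C\langle x\rangle^{-2}1_{|x|\le L}$. All constants in this proof are independent of $R$ and $L$.

**Step 2: commutators.** Let $p=-i\nabla$. Choose $\Xi\in C_c^\infty(\mathbb R^2;\mathbb R^2)$ with $\Xi(\xi)=\xi$ for $|\xi|\le2$, and put
$$Y=\tfrac12\vartheta\,\big(x\cdot\Xi(p)+\Xi(p)\cdot x\big)\,\vartheta .$$
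Let $\mathrm{Op}^l$ be the pseudodifferential operators whose symbols have order $l$ in $x$ and decay rapidly in $\xi$. Then $Y\in\mathrm{Op}^1$, and commutation with $Y$ preserves each $\mathrm{Op}^l$.

By Nelson's commutator theorem with comparison operator $\langle x\rangle$, $Y$ is essentially self-adjoint on the Schwartz space. The operators $Y^j\langle x\rangle^{-j}$ are bounded. By interpolation, so is $\langle Y\rangle^s\langle x\rangle^{-s}$.

Write $\operatorname{ad}X=[Y,X]$. We have $[\Delta,Y]\in\mathrm{Op}^0$ and $[P_1,Y]\in\mathrm{Op}^{-1/2}$. Expanding the commutators gives $\|\operatorname{ad}^jw\|\le C_j\|\langle x\rangle^jw\|_\infty$. Therefore, for $j\ge1$,
$$\|\operatorname{ad}^jP\|\le C_jL^{(j-2)_+},\qquad i[P,Y]=2\vartheta\,p\cdot\Xi(p)\,\vartheta+X\langle x\rangle^{-1/2},\quad\|X\|\le C.\tag{3.4}$$

These computations are valid on $D(P)\cap\mathcal G$, where $\mathcal G=\bigcap_NL^2_{-N}$. Indeed, $Y$ maps $\mathcal G$ into Schwartz functions vanishing on $D_{1/2}$. Moreover $\mathcal G$ is a core for $Y$ and is preserved by $(P-z)^{-1}$ for nonreal $z$. Commuting through resolvents in the Helffer–Sjöstrand formula gives
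$$\|\operatorname{ad}^jf(P)\|\le C_{j,f}L^{(j-2)_+},\qquad f\in C_c^\infty(\mathbb R).\tag{3.5}$$

**Step 3: a uniform Mourre estimate.** We claim that there are $I$ and $L_0$ such that $E=1_I(P)$ satisfies
$$E\,i[P,Y]\,E\ge E\qquad\text{for all }R>0,\ L\ge L_0.\tag{3.6}$$
Otherwise there are $R_n>0$, $L_n\to\infty$, corresponding operators $P^{(n)}$, and unit vectors $u_n$ with
$$(P^{(n)}-1)u_n\to0,\qquad\langle u_n,i[P^{(n)},Y]u_n\rangle<1.$$
Since $\|P^{(n)}-H_{R_n}\|\le CL_n^{-2}$, also $(H_{R_n}-1)u_n\to0$. We show that $u_n\to0$ in $L^2_{\rm loc}(\mathbb R^2)$ along a subsequence. There are three cases.

*If $R_n\to R\in(0,\infty)$*, then $U_{R_n}^{-1}u_n$ is bounded in $H^2$. Its weak limits solve $Hu=R^{-2}u$, so they vanish by [AHK].

*If $R_n\to0$*, then $u_n$ is bounded in $H^2$. Its weak limits solve $-\Delta u=u$, so they vanish.

*If $R_n\to\infty$*, then $u_n$ is bounded in $H^2_{\rm loc}(\mathbb R^2\setminus0)$. Along a subsequence $\alpha(R_nr)-n_{R_n}\to\alpha_*+b\log r$, with $b=0$ in case (F). Each Fourier mode of a weak limit, multiplied by $r^{1/2}$, is a square-integrable solution of
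$$-f''+r^{-2}\big((m-\alpha_*-b\log r)^2-\tfrac14\big)f=f.$$
The potential is integrable at infinity, so $f=0$. Thus $u_n\to0$ in $L^2_{\rm loc}(\mathbb R^2\setminus0)$, and (2.7) excludes concentration at the origin.

In all cases $\|\langle x\rangle^{-1/2}u_n\|\to0$. It follows that $\|\vartheta u_n\|\to1$ and that $(p^2-1)\vartheta u_n\to0$ in $H^{-1}$. Since $|\xi\cdot\Xi(\xi)-1|\le C\langle\xi\rangle^{-2}\,\big||\xi|^2-1\big|$, formula (3.4) gives $\langle u_n,i[P^{(n)},Y]u_n\rangle\to2$. This contradiction proves (3.6).

**Step 4: complex deformation.** Decreasing $\beta$, we may assume $\beta\le s+2$. Define $\varepsilon>0$ by $1-2\varepsilon=(1+s)/\beta$, and take
$$L=\tau^{1-2\varepsilon},\qquad\eta=\tau^{\varepsilon-1}.$$
Let $Z=e^{-i\tau P}\phi(P)$. Fourier inversion for $\phi$ and Duhamel's formula give
$$\|e^{-i\tau H_R}\phi(H_R)-Z\|\le C\tau R^{2-\beta}L^{-\beta}\le C(M/\tau)^s.\tag{3.7}$$

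Choose $g\in C_c^\infty(I)$ with $0\le g\le1$ and $g=1$ on $\operatorname{supp}\phi$. Choose a real $f\in C_c^\infty$ with $f(\lambda)=\lambda$ near $\bar I$. The bounded operator
$$T=f(P)-i(1-g(P))$$
satisfies $Z=e^{-i\tau T}\phi(P)$ and $\|e^{-i\tau T}\|\le1$.

Take $g_1\in C_c^\infty$ equal to $1$ on $I$ and supported where $f(\lambda)=\lambda$. Leibniz' rule applied to $f(P)g_1(P)=Pg_1(P)$ gives $E[f(P),Y]E=E[P,Y]E$. By (3.5), (3.6) and the Cauchy–Schwarz inequality,
$$i[f(P),Y]\ge\tfrac12-C(1-E)\ge\tfrac12-C(1-g(P)).\tag{3.8}$$

For $k(\xi)=\int\hat k(\sigma)e^{i\sigma\xi}d\sigma$ in $C_c^\infty(\mathbb R)$ and a bounded operator $X$, put
$$X_k=\int\hat k(\sigma)\,e^{i\sigma\eta Y}Xe^{-i\sigma\eta Y}d\sigma .$$
Taylor's formula gives
$$X_k=\sum_{j<N}\frac{k^{(j)}(0)}{j!}\eta^j\operatorname{ad}^jX+O\big(\eta^N\|\operatorname{ad}^NX\|\big).$$
Fix $k$ equal to $1$ near $0$. Write $X^{(0)}=X_k$ and $X^{(1)}=X_{e^{-\xi}k}$, and define $Z_j=e^{-i\tau T^{(j)}}\phi(P)^{(j)}$ for $j=0,1$.

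Since $\eta L=\tau^{-\varepsilon}$, (3.5) shows that $T^{(0)}-T$ and $\phi(P)^{(0)}-\phi(P)$ are $O(\tau^{-\infty})$. By Duhamel's formula, $Z_0-Z=O(\tau^{-\infty})$.

Also $T^{(1)}=T+\eta[T,Y]+O(\eta^2)$, and $i[g(P),Y]$ is self-adjoint. So (3.8) gives, for large $\tau$,
$$-\operatorname{Im}T^{(1)}=1-g(P)+\eta\,i[f(P),Y]+O(\eta^2)\ge\eta/4.$$
Thus $\|Z_1\|\le Ce^{-\eta\tau/4}$.

The orbit $e^{i\sigma\eta Y}X^{(0)}e^{-i\sigma\eta Y}=X_{e^{i\sigma\xi}k}$ is entire in $\sigma$, with value $X^{(1)}$ at $\sigma=i$. Hence the orbit of $Z_0$ is entire, with value $Z_1$ at $\sigma=i$. Let $J=1_{[-\tau/16,\tau/16]}(Y)$. Since $Y$ is bounded on the range of $J$, analytic continuation gives
$$JZ_0J=e^{\eta Y}JZ_1Je^{-\eta Y}.$$
Therefore $\|JZ_0J\|\le Ce^{-\eta\tau/8}$, and $JZJ=O(\tau^{-\infty})$. Finally,
$$\|(1-J)\langle x/M\rangle^{-s}\|\le C\tau^{-s}\|\langle Y\rangle^s\langle x\rangle^{-s}\|\,M^s .$$
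These two bounds and (3.7) prove (3.3). ∎

## 4. The scaling limit for finite flux

In this section we assume (F) and (Z). The spaces $\mathcal N_s$ are finite-dimensional and increase with $s$. Hence $\mathcal N=\mathcal N_{s_*}\ne0$ for all $s_*>1+\nu$ close enough to $1+\nu$. Fix such an admissible $s_*<2$ and write $\Pi=\Pi_{s_*}$.

Let $\mathcal E=\operatorname{span}\{e^{im\theta}:|m-\alpha|<1\}$. Its dimension is one if $\alpha\in\mathbb Z$, and two otherwise. By (2.3) and (Z), for $s<2$ close to $2$ the space $\mathcal N_s$ is independent of $s$ and has dimension $\dim\mathcal E$. Split it as $\mathcal N\oplus\mathcal N'$ with $\Pi\mathcal N'=0$.

If $\mathcal N'\ne0$, it is a line, and we put $\nu'=\inf\{s:\mathcal N'\subset L^2_s\}-1$. Then $\nu<\nu'<1$.

For $\psi\in\mathcal N$, $\varepsilon>0$ and $R,\rho R\ge2$, we have
$$\|\psi\|_{D_{\rho R}}\le C_\varepsilon\,\rho^{1+\nu}\max(\rho^\varepsilon,\rho^{-\varepsilon})\,\|\psi\|_{D_R}.\tag{4.1}$$
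For $\rho\le1$, use (2.4) with $s$ slightly below $1+\nu$, where $\Pi_s\psi=0$. For $\rho\ge1$, use it with $s$ slightly above $1+\nu$, where $\Pi_s\psi=\psi$. The same argument gives (4.1) on $\mathcal N'$ with $\nu'$ in place of $\nu$.

**Lemma 4.1.** *Let $R_n\to\infty$, and let $\psi_n\in\mathcal N$ satisfy $\|\psi_n\|_{D_{R_n}}=1$. A subsequence of $U_{R_n}\psi_n$ converges in $L^2_{\rm loc}(\mathbb R^2)$ and in $H^2_{\rm loc}(\mathbb R^2\setminus0)$ to $r^\nu e(\theta)$, where*
$$\Lambda e=|\nu|e,\qquad\|e\|_{L^2(S^1)}^2=2+2\nu.$$
*The same holds for $\mathcal N'$, with a limit $r^{\nu'}e'(\theta)$. If both limits are taken along the same sequence, then $e\perp e'$.*

*Proof.* The coefficients of $H_{R_n}$ converge to those of $H_\infty$, locally uniformly away from the origin. By (4.1) and elliptic estimates, a subsequence converges in $H^2_{\rm loc}(\mathbb R^2\setminus0)$ to a solution of $H_\infty\Psi=0$. Since $1+\nu>0$, (4.1) also gives convergence in $L^2_{\rm loc}(\mathbb R^2)$. Thus $\|\Psi\|_{D_1}=1$, and $\|\Psi\|_{D_\rho}\le C_\varepsilon\rho^{1+\nu}\max(\rho^\varepsilon,\rho^{-\varepsilon})$ for all $\rho>0$.

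Separating variables, we find $\Psi=r^\nu e$. The only exception is $\nu=0$, where $\alpha\in\mathbb Z$ and $\Psi=(c_0+c_1\log r)e^{i\alpha\theta}$. The same argument applies to $\mathcal N'$.

The Green boundary form of two solutions of $H\psi=0$ on $\mathbb R^2$ vanishes on every circle. Passing to the limit gives
$$\int_{S^1}\big(\bar\Psi\,\partial_r\Psi'-\partial_r\bar\Psi\,\Psi'\big)\,d\theta=0.$$
This yields $(\nu'-\nu)\langle e,e'\rangle=0$. When $\nu=0$, taking $\Psi'=\Psi$ yields $\operatorname{Im}\bar c_0c_1=0$.

It remains to exclude $c_1\ne0$. In that case $c_0/c_1$ is real. We can then choose $\omega>0$ so that $\Phi=-c_1K_0(\omega r)e^{i\alpha\theta}$ satisfies
$$\nabla^j(\Phi-\Psi)=O(r^{2-j}|\log r|)\quad\text{as }r\to0,\qquad j\le2.$$
Here $K_0$ is the modified Bessel function, so $H_\infty\Phi=-\omega^2\Phi$. Cutting off $g=\Phi-\chi\Psi$ gives $g_l\in C_c^\infty(\mathbb R^2\setminus0)$ with $g_l\to g$ and $H_\infty g_l\to H_\infty g$ in $L^2$.

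Put $v_{n,l}=\chi U_{R_n}\psi_n+g_l$. As $n\to\infty$ and then $l\to\infty$, we have $v_{n,l}\to\Phi$ and
$$H_{R_n}v_{n,l}=[H_{R_n},\chi]U_{R_n}\psi_n+H_{R_n}g_l\to-\omega^2\Phi$$
in $L^2$. Hence $\operatorname{dist}(-\omega^2,\operatorname{spec}(R_n^2H))\to0$. So negative eigenvalues of $H$ accumulate at zero, contradicting (Z). ∎

**Proof of Theorem 1(b).** We have $|\nu|\in\operatorname{spec}\Lambda$ and $-1<\nu\le\mu$, which leaves the stated values. If $\dim\mathcal N=2$, apply Lemma 4.1 to orthonormal bases. It shows that $|\nu|$ is a double eigenvalue of $\Lambda$, so $\mu=1/2$.

The lemma also gives $\|\psi\|_{D_{\rho R}}/\|\psi\|_{D_R}\to\rho^{1+\nu}$, uniformly in $\psi\in\mathcal N\setminus0$. This proves the assertion about $\kappa$. ∎

Since $\langle f,S_Rf\rangle=\max_{\psi\in\mathcal N\setminus0}|\langle f,\psi\rangle|^2/\|\psi\|_{D_R}^2$, we also obtain, for fixed $\rho$,
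$$S_{\rho R}=\rho^{-2-2\nu}S_R+o(\kappa(R)).\tag{4.2}$$
By (4.1),
$$\kappa(\rho R)\le C_\varepsilon\rho^{-2-2\nu}\max(\rho^\varepsilon,\rho^{-\varepsilon})\,\kappa(R)\qquad(R,\rho R\ge2).\tag{4.3}$$
In particular $\kappa(R)=R^{-2-2\nu+o(1)}$.

Let $s\ge s_*$, and put $[u]_R=\sum_{j=0}^1\|\langle x/R\rangle^{-s}(R^2H)^ju\|$. From (2.4) with exponent $s_*$,
$$\|\Pi u\|_{D_R}\le C\|u\|_{D_R}+CR^{s_*}\|1_RHu\|_{s_*-2}\le C[u]_R.\tag{4.4}$$
We also have $\|(1-1_R)u\|_s\le CR^{-s}[u]_R$ and $R^{-s_*}=o(\kappa(R)^{1/2})$. So (2.4) and (4.4) give
$$\|u-\Pi u\|_s\le CR^{-s_*}[u]_R,\qquad\|u\|_s\le C\kappa(R)^{1/2}[u]_R.\tag{4.5}$$

**Proposition 4.2.** *Let $c_\nu=\big(4^{1+\nu}\Gamma(1+\nu)\Gamma(2+\nu)\big)^{-1}$. For $\phi\in C_c^\infty(0,\infty)$ and $s>1+\nu$, as $R\to\infty$,*
$$\phi(R^2H)=c_\nu\Big(\int_0^\infty\phi(\lambda)\lambda^\nu d\lambda\Big)S_R+o(\kappa(R))\quad\text{in }\|\cdot\|_{(s)}.$$

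*Proof.* **Reduction to scalar measures.** Take $s_*\le s$. Write $\phi=\phi\phi_1$ with $\phi_1\in C_c^\infty$, and apply (4.5) to each factor. This gives
$$\phi(R^2H)=\Pi\phi(R^2H)\Pi^*+o(\kappa(R)).$$
The range of $\Pi^*$ is the space $\mathcal F=1_{D_1}\mathcal N$, and $\Pi S_R\Pi^*=S_R$. By polarization it therefore suffices to prove the following claim.

*If $R_n\to\infty$, $f_n\in\mathcal F$ and $\langle f_n,S_{R_n}f_n\rangle=1$, then the spectral measures $\sigma_n$ of $R_n^2H$ in the vectors $f_n$ converge vaguely to $c_\nu\lambda^\nu1_{\lambda>0}\,d\lambda$.*

Fix $z$ with $\operatorname{Im}z>0$, and let $u_n=(R_n^2H-z)^{-1}f_n$. We compute $\lim\|u_n\|^2$, passing to subsequences freely.

The function $\psi_{n,1}=S_{R_n}f_n$ has norm one in $L^2(D_{R_n})$. For every $v$,
$$\langle f_n,v\rangle=\langle f_n,\Pi v\rangle=\langle\psi_{n,1},\Pi v\rangle_{L^2(D_{R_n})}.\tag{4.6}$$

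**Compactness.** For $g\in L^2$ put $v=(R_n^2H-\bar z)^{-1}g$. By (4.6) and (4.4),
$$|\langle u_n,g\rangle|=|\langle f_n,v\rangle|\le C\|v\|+C\big\|(\langle x\rangle/R_n)^{2-s_*}g\big\|_{D_{R_n}}.$$
Hence $\|u_n\|\le C$. If $g$ is supported in $D_{\varepsilon R_n}$ and $n$ is large, the adjoint form of (2.7) gives $\|v\|\le C\varepsilon^{s_0}\|g\|$. Therefore
$$\|u_n\|_{D_{\varepsilon R_n}}\le C(\varepsilon^{s_0}+\varepsilon^{2-s_*}).$$

The function $\tilde u_n=U_{R_n}u_n$ solves $(H_{R_n}-z)\tilde u_n=0$ for $|x|>1/R_n$. So it is bounded in $H^2(|x|>\varepsilon)$ for each $\varepsilon>0$. Also, for large $M$,
$$\|(1-\chi_M)\tilde u_n\|\le C\|[H_{R_n},\chi_M]\tilde u_n\|\le C/M.$$
Thus a subsequence of $\tilde u_n$ converges in $L^2(\mathbb R^2)$ to some $u$ with $(H_\infty-z)u=0$ on $\mathbb R^2\setminus0$.

**Identification of the limit.** If $\dim\mathcal E=2$, choose $\psi_{n,2}$ of norm one in $L^2(D_{R_n})$ as follows. If $\dim\mathcal N=2$, take it in $\mathcal N$ and orthogonal to $\psi_{n,1}$ in $L^2(D_{R_n})$. Otherwise take it in $\mathcal N'$. By (4.6), $\langle\psi_{n,j},f_n\rangle=\delta_{j1}$.

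By Lemma 4.1 we may assume $U_{R_n}\psi_{n,j}\to r^{\nu_j}e_j$. Here $\nu_1=\nu$, and the $e_j$ form an orthogonal basis of $\mathcal E$.

Let $\omega=\sqrt{-z}$ with $\operatorname{Re}\omega>0$. The function $K_{|m-\alpha|}(\omega r)$ is square-integrable only if $|m-\alpha|<1$. Hence
$$u=\sum_jd_jK_{\nu_j}(\omega r)e_j(\theta).$$
Test $(H_{R_n}-z)\tilde u_n=U_{R_n}f_n$ against $\chi U_{R_n}\psi_{n,j}$ and pass to the limit. Then apply Green's formula outside a shrinking disc:
$$\begin{aligned}\delta_{j1}&=\big\langle(H_\infty-\bar z)(\chi r^{\nu_j}e_j),u\big\rangle\\&=d_j\|e_j\|^2\lim_{r\to0}r^{\nu_j}\big(\nu_jK_{\nu_j}(\omega r)-\omega rK_{\nu_j}'(\omega r)\big)\\&=d_j\|e_j\|^2\,\Gamma(1+\nu_j)(2/\omega)^{\nu_j}.\end{aligned}$$
The last step uses $\nu K_\nu(x)-xK_\nu'(x)=xK_{\nu+1}(x)$. Thus only $d_1$ is nonzero, and
$$\|u\|^2=\frac{4^{-\nu}|\omega|^{2\nu}}{(2+2\nu)\Gamma(1+\nu)^2}\int_0^\infty|K_\nu(\omega r)|^2r\,dr.$$

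For $|\nu|<1$, the classical formula [GR, 6.521.3] and the beta integral give
$$|\omega|^{2\nu}\int_0^\infty|K_\nu(\omega r)|^2r\,dr=\frac{\pi}{2\sin\pi\nu}\,\frac{\omega^{2\nu}-\bar\omega^{2\nu}}{\omega^2-\bar\omega^2}=\frac12\int_0^\infty\frac{\lambda^\nu d\lambda}{|\lambda-z|^2},$$
with the middle term read as a limit when $\nu=0$. Consequently
$$\int\frac{d\sigma_n(\lambda)}{|\lambda-z|^2}=\|u_n\|^2\longrightarrow c_\nu\int_0^\infty\frac{\lambda^\nu d\lambda}{|\lambda-z|^2}.$$
The limit does not depend on the subsequence, so this holds for the full sequence and every $z$. Convergence of Poisson integrals of positive measures implies vague convergence. ∎

## 5. Proofs of Theorems 1 and 3

Fix $0\le\phi\in C_c^\infty(I)$ with $\int\phi(\lambda)\,d\lambda/\lambda=2$. Then
$$P_c=\int_0^\infty\phi(R^2H)\,\frac{dR}R$$
in the strong sense. By (3.2), for $0<s<\beta-1$,
$$e^{-itH}P_c=\int_2^\infty e^{-itH}\phi(R^2H)\,\frac{dR}R+O(t^{-s})\quad\text{in }\|\cdot\|_{(s)}.\tag{5.1}$$

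### Proof of Theorem 1(c)

We may assume $1+\nu<s<\beta-1$, and take $s_*\le s$. Then $t^{-s}=o(\kappa(\sqrt t))$.

Apply the second inequality of (4.5) to the range of $e^{-itH}\phi(R^2H)$, take adjoints, and apply it again. By (3.1) for the functions $\lambda^j\phi$, $j\le2$, we get
$$\|e^{-itH}\phi(R^2H)\|_{(s)}\le C\kappa(R)\langle t/R^2\rangle^{-s},\qquad R\ge2.\tag{5.2}$$
The same bound holds with any function in $C_c^\infty(I)$ in place of $\phi$.

Put $R=\rho\sqrt t$ in (5.1) and divide by $\kappa(\sqrt t)$. By (5.2) and (4.3), the integrand is bounded by
$$C\rho^{-2-2\nu}\max(\rho^\varepsilon,\rho^{-\varepsilon})\min(1,\rho^{2s}).$$
This is integrable against $d\rho/\rho$ for small $\varepsilon$, because $0<1+\nu<s$.

For fixed $\rho$, apply Proposition 4.2 to $e^{-i\lambda/\rho^2}\phi(\lambda)$ and use (4.2):
$$e^{-itH}\phi(\rho^2tH)=c_\nu\Big(\int_0^\infty e^{-i\lambda}\phi(\rho^2\lambda)\lambda^\nu d\lambda\Big)S_{\sqrt t}+o(\kappa(\sqrt t)).$$
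The claim now follows by dominated convergence from the case $\zeta=i$ of
$$\int_0^\infty\!\!\int_0^\infty e^{-\zeta\lambda}\phi(\rho^2\lambda)\lambda^\nu d\lambda\,\frac{d\rho}\rho=\Gamma(1+\nu)\zeta^{-1-\nu}.$$
For $\operatorname{Re}\zeta>0$ this identity is Fubini's theorem. It extends to $\zeta=i$ because the inner integral is $O(\min(\rho,\rho^{-2-2\nu}))$, uniformly for $|\zeta|=1$ and $\operatorname{Re}\zeta\ge0$. ∎

### Proof of Theorem 1(d)

We may assume $\max(1,1+\nu)<s<\beta-1$. Put
$$Q_R(z)=G(z)\phi(R^2H)=i\int_0^\infty e^{itz}e^{-itH}\phi(R^2H)\,dt.$$
By (5.2), $Q_R$ is continuous on $\operatorname{Im}z\ge0$ and bounded by $CR^2\kappa(R)$. The same bound holds with $\lambda^{\pm1}\phi$ in place of $\phi$. Using $zG(z)=HG(z)-1$, we deduce
$$\begin{aligned}\|Q_R(z)\|_{(s)}&\le C\kappa(R)\min(R^2,R_z^2),\\ \|Q_R(z)-Q_R(0)\|_{(s)}&\le CR^2\kappa(R)\min(1,R^2/R_z^2).\end{aligned}\tag{5.3}$$
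Proposition 4.2 and dominated convergence in $t/R^2$ give, uniformly in $z$,
$$Q_R(z)=R^2\big(h(R^2z)S_R+o(\kappa(R))\big),\qquad h(\zeta)=c_\nu\int\frac{\phi(\lambda)\lambda^\nu}{\lambda-\zeta}\,d\lambda .\tag{5.4}$$

By (Z) and the spectral theorem, $G(z)-\int_2^\infty Q_R(z)\,dR/R$ extends analytically to a neighbourhood of $0$ as an operator on $L^2$. By (5.3) the integral is continuous for $z\neq0$. It remains to expand it. Write $R=\rho R_z$ and $\zeta=z/|z|$.

*The case $-1<\nu<0$.* By (4.3) and the first bound in (5.3), dominated convergence applies. By (5.4) and (4.2), the integral equals $R_z^2\big(d(\zeta)S_{R_z}+o(\kappa(R_z))\big)$, where
$$d(\zeta)=\int_0^\infty\rho^{-2\nu}h(\rho^2\zeta)\frac{d\rho}\rho=c_\nu\int_0^\infty\frac{\lambda^\nu d\lambda}{\lambda-\zeta}=c_\nu\Gamma(1+\nu)\Gamma(-\nu)(-\zeta)^\nu .$$
At $\zeta=1$ this holds by continuity.

*The case $\nu>0$.* The integral $\int_2^\infty Q_R(0)\,dR/R$ converges and is included in $F_0$. Apply the same argument to $Q_R(z)-Q_R(0)$, using the second bound in (5.3). The coefficient is now
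$$c_\nu\int_0^\infty\lambda^\nu\Big(\frac1{\lambda-\zeta}-\frac1\lambda\Big)d\lambda=c_\nu\Gamma(1+\nu)\Gamma(-\nu)(-\zeta)^\nu.$$
The analytic part varies by $O(|z|)=o(R_z^2\kappa(R_z))$.

*The case $\nu=0$.* By (5.3) and (4.3),
$$\int_2^\infty Q_R(z)\frac{dR}R=\int_2^{R_z}Q_R(0)\frac{dR}R+O\big(R_z\ell(R_z)\big).$$
Since $h(0)=1/2$, (5.4) gives $Q_R(0)/R=\ell(R)(|\psi\rangle\langle\psi|+o(1))$. By part (b), $R\ell(R)$ is slowly varying. By Fatou's lemma it is therefore negligible compared with both $\int_1^R\ell$ and $\int_R^\infty\ell$. Both formulas follow. ∎

### Proof of Theorem 3

Let $n$ be the least integer with $2n\ge s$. Apply (2.4), in which $\Pi_s=0$, successively to $u,Hu,\dots,H^{n-1}u$ with exponents $s,s-2,\dots$. This yields
$$\|u\|_s\le CR^{-s}\sum_{j=0}^n\|\langle x/R\rangle^{-s}(R^2H)^ju\|.$$
Arguing as for (5.2), we obtain
$$\|e^{-itH}\phi(R^2H)\|_{(s)}\le CR^{-2s}\langle t/R^2\rangle^{-s}\le C\min(R^{-2s},t^{-s}).$$
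Inserting this in (5.1) gives the decay estimate.

If $s>N+1$, it follows that $G(z)P_c=i\int_0^\infty e^{itz}e^{-itH}P_c\,dt$ is $C^N$ on $\operatorname{Im}z\ge0$. By Lemma 2.1, $G(z)(1-P_c)$ is analytic near zero. Taylor's formula gives the expansion. ∎

## 6. Proof of Corollary 2 and of (1.3)

By Theorem 1(a), $\nu=\mu$. It remains to find the asymptotics of $\|\psi\|_{D_R}$ for $\psi\in\mathcal N$.

**Part (a).** By interpolation, the coefficients of $r^2(H-H_\infty)$ are $O(r^{-\varepsilon/2})$. Hence $H_\infty(\vartheta\psi)\in L^2_{s'-2}$ for some admissible $s'<1+\mu$, which we take close to $1+\mu$. The isomorphism in the proof of Lemma 2.2 provides $v$ with $|x|^{-s'}v\in L^2$ and $H_\infty v=H_\infty(\vartheta\psi)$.

The function $\Psi=\vartheta\psi-v$ solves $H_\infty\Psi=0$. Its behaviour at zero and at infinity allows only exponents in $(s'-1,\mu]$. So $\Psi=r^\mu e(\theta)$ if $\mu>0$, and $\Psi=(c_0+c_1\log r)e^{i\alpha\theta}$ if $\mu=0$. Moreover $\|\psi-\Psi\|_{D_R}=O(R^{s'})$. The map $\psi\mapsto\Psi$ is injective because $\mathcal N_{s'}=0$.

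If $\mu>0$, it follows that $R^{2+2\mu}S_R$ converges to an operator of rank $\dim\mathcal N$. By (2.3) this dimension is two when $\mu=1/2$.

If $\mu=0$, regularity and Theorem 1(d) force $\int_1^\infty\ell<\infty$. Hence $c_1\ne0$, and $\|\psi\|_{D_R}^2\sim\pi|c_1|^2R^2\log^2R$.

Substituting in Theorem 1(c) and (d) gives (1.1) and (1.2).

**Part (b).** Let $m$ be the integer nearest to $\alpha$, and put $q(y)=|m-\alpha(e^y)|$. Let $u(y)$ and $u_1(y)$ be the $m$-th Fourier coefficients of $\psi$ and $(\partial_y-ia)\psi$ on the circle $r=e^y$. Lemma 4.1 and the trace theorem give, as $y=\log R\to\infty$,
$$\|\psi\|_{L^2(d\theta)}+\|\partial_y\psi\|_{L^2(d\theta)}\le C|u|,\qquad\frac{u_1}u\to\mu,\qquad\|\psi\|_{D_R}^2\sim\frac{\pi R^2|u|^2}{1+\mu}.$$

Since $|a|+|q'|+r^2|V|\le C\delta$, equation (2.1) gives
$$u'=u_1+O(\delta)u,\qquad u_1'=q^2u+O(\delta)u.$$
Thus $d=u_1/u-q$ tends to zero and satisfies $d'=-(2q+d)d+O(\delta)$. For large $y$ this implies $|d|'\le-\mu|d|+C\delta$, so $d$ is integrable in $y$. Hence $u'/u-q$ is integrable, and $|u(y)|\sim C\exp\int_0^yq$ with $C>0$. Theorem 1(c) gives the stated formula.

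For large $r$ we have $\operatorname{dist}(\alpha(r),\mathbb Z)-\mu=\pm(\alpha(r)-\alpha)$ with a fixed sign. This gives the last assertion. ∎

**The example.** Here $\alpha(r)=\alpha+c/\log r$ for large $r$, and $\nu=\mu$ because $V=0$.

If $0<\alpha<1/2$, zero is regular by Theorem 1(d), and Corollary 2(b) gives (1.3).

If $\alpha\in\mathbb Z$, the regular solution in the mode $m=\alpha$ is positive and nondecreasing. For large $y$ it solves $u''=c^2y^{-2}u$. Hence $u\sim Cy^{(1+\sqrt{1+4c^2})/2}$ with $C>0$, and this solution spans $\mathcal N$. Theorem 1(c) gives (1.3), and Theorem 1(d) gives regularity. ∎

## 7. Proof of Theorem 4

There are no positive eigenvalues by [AHK], and no others because $V=0$. By complex conjugation we may assume $b>0$. We use the gauge $\alpha(r)\,d\theta$.

For a large integer $m$, let $r_m$ solve $\alpha(r_m)=m$. Then $r_m\asymp m^{1/(2-\gamma)}$. In the mode $e^{im\theta}$ and the variable $\rho=r/r_m$, the operator $r_m^2H$ is unitarily equivalent to
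$$-\partial_\rho^2+\rho^{-2}\big((m-\alpha(r_m\rho))^2-\tfrac14\big).$$
On $(\frac12,2)$ we have $|m-\alpha(r_m\rho)|\asymp m|\rho-1|$. By comparison with the harmonic oscillator, the lowest Dirichlet eigenvalue on this interval satisfies $E_m\asymp m$. Let $f$ be the normalized eigenfunction.

Take $\varphi=\varepsilon m(\rho-1)^2$ with $\varepsilon$ small. Multiplying the eigenvalue equation by $e^{2\varphi}f$ and integrating gives Agmon's inequality
$$\|(e^\varphi f)'\|^2+\int\big(cm^2(\rho-1)^2-Cm\big)|e^\varphi f|^2\le0 .$$
The factor in parentheses is at least $m$, except on a set where $\varphi$ is uniformly bounded. So $\|e^\varphi f\|_{H^1}\le C\sqrt m$.

Cutting off $f$ near the endpoints, we obtain unit vectors $u_m\in D(H)$ supported in $D_{2r_m}$ with
$$\|(H-\lambda_m)u_m\|\le Ce^{-cm},\qquad\lambda_m=E_m/r_m^2\asymp m^{-\gamma/(2-\gamma)}.$$

It suffices to consider $s>0$. The identity $u_m=G(\lambda_m+i\varepsilon)(H-\lambda_m-i\varepsilon)u_m$ gives
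$$\liminf_{\varepsilon\downarrow0}\|G(\lambda_m+i\varepsilon)\|_{(s)}\ge c\,r_m^{-2s}e^{cm}.$$
This implies the resolvent bound.

Given a large $t$, take $m=\lceil C'\log t\rceil$ with $C'$ large. Then $|\langle u_m,e^{-itH}u_m\rangle|\ge1-Cte^{-cm}\ge\frac12$. Hence
$$\|e^{-itH}\|_{(s)}\ge c\,r_m^{-2s}\ge c(\log t)^{-2s/(2-\gamma)}.\qquad∎$$
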